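\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\one}{\mathbf{1}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\av}{\operatorname{av}_k}

\begin{document}

\title{Semiparametric inference for inequality measures from callback data without assuming stable resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Callback records can correct survey estimates of inequality for nonignorable nonresponse. The available semiparametric methods require income to have the same effect on the odds of responding at successive calls. We show that this assumption can be dropped. We consider $m$ calls and a frame variable with $K$ values, such as region. The income distribution and all two-way interactions among income, region and call are left unspecified, and only the three-way interaction is excluded. Provided that response behavior differs between regions, every such mechanism identifies almost every population if and only if $(m-2)(K-1)\ge2$. Thus three calls and three regions suffice, as do four calls and two regions, whereas two calls never do. Region need not be an instrument or a shadow variable. With three calls and three regions, a generic mechanism identifies every population in closed form. We also give a full-likelihood estimator and an expectation-maximization algorithm for it. The estimator is asymptotically normal and semiparametrically efficient for the distribution function, quantiles, the Theil index and the Gini index.
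\end{abstract}

\section{Introduction}

Quantiles, the Theil index and the Gini index are functionals $\theta(F)$ of the distribution function $F$ of a positive variable $Y$, which we call income. They are usually estimated from household surveys. When the decision to respond depends on $Y$, the nonresponse is nonignorable, and the respondents alone do not determine $F$.

Most surveys contact a household several times, and the number of calls needed carries information about those who never answer. Suppose that up to $m\ge2$ calls are made. Write $D=j$ for a response at call $j$, and $D=m+1$ for no response. Let $X\in\{1,\ldots,K\}$ be a variable recorded on the sampling frame, which we call region, and put
\[
\pi_j(y,x)=\Pr(D=j\mid D\ge j,\,Y=y,\,X=x).
\]

Alho (1990) took $\logit\pi_j$ to be linear, with slopes common to all calls. Kim and Im (2014), Qin and Follmann (2014) and Guan et al.\ (2018) developed this approach. Wang et al.\ (2026a) used it to obtain full-likelihood inference for inequality measures; see also Wang et al.\ (2026b). The most general identification results are those of Miao et al.\ (2025) and Li et al.\ (2025). They remove the parametric form, but still assume that income has the same effect on the log odds of response at the first two calls.

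This assumption is known as stableness of resistance or, in its parametric version, as the continuum of resistance. It is doubtful when the first call mainly records who is at home and later calls record who can be persuaded. Extrapolation from late respondents has also been questioned empirically (Lin and Schaeffer, 1995). Yet, apart from parametric selection models (Chen et al., 2018), we know of no result that identifies $F$ from callback data without it.

A separate literature uses regional response rates (Korinek et al., 2007). It assumes that region has no effect on response given household characteristics. It also needs a parametric response function, because $K$ rates supply only $K$ equations. Wang et al.\ (2026a) raise the problem of a semiparametric theory based on such information.

We show that when callbacks and regions are used together, the key assumption of each approach can be removed. Our model is
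\begin{equation}\label{model}
\logit\pi_j(y,x)=A_j(x)+\Gamma_j(y)+B(y,x),\qquad j=1,\ldots,m,
\end{equation}
where $A_j$, $\Gamma_j$, $B$ and the joint distribution of $(Y,X)$ are unspecified. The effect of income may change in size, shape and sign from one call to the next, and it may differ between regions. We require only that its change between calls be the same in all regions. Stable resistance over the $m$ calls is the special case in which every $\Gamma_j$ is constant. Region may be associated with income and may affect response directly.

Omitting the highest-order interaction is a familiar device in incomplete contingency tables (Fienberg, 1972). The difficulty here is that the missing part of the table consists of $K$ unknown densities, which enter the restrictions nonlinearly. We obtain the following results.

\begin{itemize}
\item[(a)] We determine exactly which designs identify $F$. If $(m-2)(K-1)\ge2$, every mechanism satisfying a relevance condition identifies almost every population. This fails for all other $(m,K)$.
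\item[(b)] For three calls and three regions we give an explicit formula for $F$. It is valid for every population, under a rank condition that involves only the observed data and holds for generic mechanisms.
\item[(c)] We prove that a full-likelihood estimator of $F$ and of the inequality measures is $N^{1/2}$-consistent and attains the semiparametric efficiency bound, which we compute. The functions $\Gamma_j$ are estimated too, so stable resistance becomes a testable hypothesis.
\item[(d)] We give an expectation-maximization (EM) algorithm whose M-step is a weighted logistic regression.
\end{itemize}

Section~\ref{sec2} treats identification, estimation and inference. Section~\ref{sec3} describes the algorithm, Section~\ref{sec4} gives three examples, and Section~\ref{sec5} discusses limitations. The influence function, the regularity conditions and all proofs are in the appendices.

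\section{Identification, estimation and inference of inequality measures}\label{sec2}

\subsection{Identification}

Let $R=I(D\le m)$, so that we observe $(X,D,RY)$. Put $F_x(y)=\Pr(Y\le y,X=x)$, so that $F=\sum_xF_x$. We call $(F_1,\ldots,F_K)$ a \emph{population} if $F$ is continuous, its support $\mathcal Y\subset(0,\infty)$ is an interval, and each $dF_x/dF$ is bounded away from zero. A \emph{structure} is a distribution of $(Y,X)$ together with a mechanism $(\pi_j)$, where $0<\pi_j<1$.

Suppressing the argument $(y,x)$, define
\[
o_j=\frac{\pi_j}{1-\pi_j},\qquad s_j=\prod_{l\le j}(1-\pi_l),\qquad t_j=\frac1{s_j},\qquad \rho_j=o_js_j,
\]
\[
r_j=\frac{\rho_j}{1-s_m},\qquad \kappa=\frac{s_m}{1-s_m}.
\]
Here $\rho_j=\Pr(D=j\mid y,x)$, the vector $r=(r_j)$ is the distribution of $D$ among respondents, and $\kappa$ is the odds of never responding. The observed distribution is equivalent to three objects: $r$, the functions $G_x(y)=\Pr(Y\le y,X=x,R=1)$, and the probabilities $\Pr(X=x)$. Since
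\begin{equation}\label{reweight}
dF_x=(1+\kappa)\,dG_x,
\end{equation}
the problem is to recover $\kappa$. The following quantities govern whether this is possible:
\begin{equation}\label{omega}
\omega_j=\frac{\pi_{j+1}}{o_{j+2}}=\frac{t_{j+1}-t_j}{t_{j+2}-t_{j+1}},\qquad j=1,\ldots,m-2 .
\end{equation}

\begin{lemma}\label{lem1}
Two vectors $(\pi_j)$ and $(\tilde\pi_j)$ have the same $r$ if and only if $\tilde o_j=o_j/(1+\delta t_j)$ for all $j$ and some $\delta>-s_m$. In that case $1+\delta=(1+\tilde\kappa)/(1+\kappa)$, and the ratios $P_j=(1+\delta t_{j+1})/(1+\delta t_j)$ satisfy
\begin{equation}\label{key}
\frac1{P_j}+\omega_jP_{j+1}=1+\omega_j,\qquad \tilde\omega_j=\omega_jP_jP_{j+1},\qquad \operatorname{sign}(P_j-1)=\operatorname{sign}\delta .
\end{equation}
Two structures have the same observed distribution if and only if they are so related at almost every $(y,x)$, $d\tilde F_x=(1+\delta)dF_x$, and
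\begin{equation}\label{calib}
\int\delta(y,x)\,dF_x(y)=0,\qquad x=1,\ldots,K .
\end{equation}
If the first structure satisfies \eqref{model}, the second does so if and only if every $P_j$ factors as
\begin{equation}\label{factor}
P_j(y,x)=g_j(y)\lambda_j(x),\qquad \lambda_j(1)=1 .
\end{equation}
\end{lemma}

Normalize \eqref{model} by $A_1(x)=A_j(1)=\Gamma_1(y)=0$. Let the vector $a$ collect the remaining $A_j(x)$, and put
\[
\zeta(y)=\big(B(y,1),\ldots,B(y,K),\Gamma_2(y),\ldots,\Gamma_m(y)\big)^\top .
\]
We write $r(a,\zeta)$ for the resulting array $(r_j(x))$ at a given income.

Regions that respond identically act as a single region, so some relevance condition is needed. Let $\Theta$ be the open set of $(a,\zeta)$ for which the vector $\omega=(\omega_1,\ldots,\omega_{m-2})$ is not the same in all regions. When $a=0$, this says only that $B(y,x)$ depends on $x$. When $m=2$ or $K=1$, let $\Theta$ be the whole space.

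A mechanism \eqref{model} is \emph{regular} if $\zeta$ is continuous on $\mathcal Y$ and $(a,\zeta(y))$ stays in a compact subset of $\Theta$. A structure is \emph{identified} if its observed distribution is shared by no other structure whose parameters stay in a compact subset of $\Theta$. The competing structure need not be continuous.

We also need a meaning for ``almost every population.'' Given a population $(F_x^0)$ and $\varepsilon\in(0,1/2)$, let the variables $V_{lx}$ be independent and uniform on $[-\varepsilon,\varepsilon]$, and put
\begin{equation}\label{perturb}
dF_x^V(y)\ \propto\ \Big\{1+\sum_{l\ge0}2^{-l}V_{lx}F^0(y)^l\Big\}\,dF_x^0(y).
\end{equation}
A property holds for \emph{almost every population} if, for every $(F_x^0)$ and every $\varepsilon$, it holds for $(F_x^V)$ with probability one. This is a version of prevalence (Hunt et al., 1992).

\begin{theorem}\label{thm1}
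Consider model \eqref{model}.
\begin{itemize}
\item[(i)] If $(m-2)(K-1)\ge2$, then for every regular mechanism, the structure is identified for almost every population.
\item[(ii)] If $(m-2)(K-1)=1$, there are a regular mechanism and a nonempty weakly open set of populations on $\mathcal Y$ for which $F$ is not identified.
\item[(iii)] If $(m-2)(K-1)=0$, then $F$ is not identified for any regular mechanism and any population.
\end{itemize}
\end{theorem}

The threshold has a simple interpretation. Condition \eqref{factor} imposes $(m-1)(K-1)$ equations on the $K$ functions $\delta(\cdot,x)$, and $(m-1)(K-1)>K$ exactly when $(m-2)(K-1)\ge2$. Such a count suggests a conclusion only for generic mechanisms. Part (i) holds for all regular mechanisms, including the very special ones that satisfy the classical models. Section~\ref{sec4} shows that ``almost every'' cannot be replaced by ``every.''

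For most mechanisms, however, there are no exceptional populations. Let $m\ge3$ and $K\ge3$, and define the observable functions
\[
U=r_1/r_2,\qquad W=1+r_2/r_3 .
\]
Under \eqref{model} we can write $o_2/o_1=\psi_1(y)b_x$ and $o_2/o_3=\psi_2(y)c_x$, with $b_1=c_1=1$. We use the identity $r_j/r_{j+1}=o_j+o_j/o_{j+1}$, which also underlies Proposition 1 of Miao et al.\ (2025). It gives $\psi_1b_xU=1+o_2$ and
\begin{equation}\label{linear}
\psi_1(y)\,b_x\,U(y,x)+\psi_2(y)\,c_x=W(y,x).
\end{equation}
For $x=1,2,3$ these are three equations in the two unknowns $\psi_1(y)$ and $\psi_2(y)$. Their determinant must vanish:
\begin{equation}\label{det}
\sum_{(x,x',x'')}\operatorname{sgn}(x,x',x'')\,b_xc_{x'}\,U(y,x)W(y,x'')=0,
\end{equation}
where the sum is over the permutations of $(1,2,3)$. This equation is linear in the six products $b_xc_{x'}$. The same device is used in the eight-point algorithm of Longuet-Higgins (1981).

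\begin{theorem}\label{thm2}
Let $m\ge3$ and $K\ge3$. Suppose that, on regions $1,2,3$, the function $\omega_1(y,\cdot)$ is nonconstant for almost every $y$, and that
\begin{equation}\label{rank}
\text{the six functions } U(\cdot,x)W(\cdot,x''),\ x\ne x'',\ \text{span a space of dimension five.}
\end{equation}
Then, for every population, no other structure satisfying \eqref{model} has the same observed distribution. On these three regions, \eqref{det} determines $(b_x,c_x)$, the system \eqref{linear} determines $(\psi_1,\psi_2)$, and
\begin{equation}\label{closed}
dF_x=\Big(r_1+r_2+\frac{r_2}{\psi_1b_xU-1}\Big)\,dG_x .
\end{equation}
For $m=K=3$, the hypotheses hold on a set of regular mechanisms that is open and dense in the uniform norm.
\end{theorem}

Theorem~\ref{thm2} imposes no regularity on the competing structure. When $K=3$, formula \eqref{closed} recovers $F$ after normalization without using even the number of nonrespondents.

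\subsection{Semiparametric full-likelihood approach}

Suppose that we observe $N$ independent households, of which the first $n$ respond. Let $N_x$ be the number of nonrespondents in region $x$. Use the observed incomes to cut $(0,\infty)$ into $J$ intervals, or brackets, each containing $\lfloor n/J\rfloor$ or $\lceil n/J\rceil$ respondents. We approximate $\zeta$ by a step function equal to $\zeta_k$ on bracket $k$. The incomes themselves are not grouped.

Following Qin and Follmann (2014) and Wang et al.\ (2026a), we place mass $p_i$ on each observed pair $(Y_i,X_i)$. The full log-likelihood is
\begin{equation}\label{lik}
\ell=\sum_{i=1}^n\big\{\log p_i+\log\rho_{D_i}(Y_i,X_i)\big\}+\sum_{x=1}^KN_x\log\Big\{\sum_{i\le n:\,X_i=x}p_i\,s_m(Y_i,x)\Big\}.
\end{equation}
Fix a compact set $\Theta_0\subset\Theta$. Let $(\hat p,\hat a,\hat\zeta)$ maximize $\ell$ subject to $p_i\ge0$, $\sum_ip_i=1$, and $(a,\zeta_k)\in\Theta_0$ for every $k$. The estimators are
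\[
\hat F(y)=\sum_{i=1}^n\hat p_iI(Y_i\le y),\qquad \hat\theta=\theta(\hat F).
\]

\subsection{Asymptotic properties}

Appendix~\ref{appA} defines an information matrix $\mathcal I$ for $a$, and an influence function $\varphi_u$ for $\int u\,dF$. Identification does not by itself imply that $\mathcal I$ is nonsingular, so we verify this first.

\begin{lemma}\label{lem2}
Let the mechanism be regular. If $(m-2)(K-1)\ge2$, then $\mathcal I$ is nonsingular for almost every population. Under the hypotheses of Theorem~\ref{thm2}, it is nonsingular for every population.
\end{lemma}

Let $\mathcal U$ be the linear span of the monotone functions $u$ such that $\E|u(Y)|^p<\infty$ for some $p>2$. Write $\PN$ for the average over the $N$ households, and put $e_N=(J\log N/N)^{1/2}$.

\begin{theorem}\label{thm3}
Under Conditions C1--C3 in Appendix~\ref{appA}, we have $\hat a-a=O_p(N^{-1/2})$ and $\sup_{y\in\mathcal Y}|\hat\zeta(y)-\zeta(y)|=O_p(e_N)$. For every $u\in\mathcal U$,
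\begin{equation}\label{expansion}
\int u\,d\hat F-\int u\,dF=\PN\varphi_u+o_p(N^{-1/2}),
\end{equation}
and $\varphi_u$ is the efficient influence function of $\int u\,dF$ in model \eqref{model}. The expansion is uniform over the indicators $u=I(\cdot\le y)$. Consequently $N^{1/2}(\hat F-F)$ converges weakly to a centered Gaussian process with continuous paths and covariance \eqref{cov}.
\end{theorem}

Let $\mu=\E Y$. The Theil index is $\E(Y\log Y)/\mu-\log\mu$, and the Gini index is $\mu^{-1}\int_0^\infty F(1-F)\,dy$.

\begin{corollary}\label{cor1}
Under Conditions C1--C3, in each case below $\hat\theta$ is efficient and
\[
N^{1/2}(\hat\theta-\theta)\overset{d}{\to}\mathcal N(0,\E\varphi_u^2).
\]
\begin{itemize}
\item[(i)] $\theta$ is a quantile near which $F$ has a positive continuous density $f$. Here $u(y)=-I(y\le\theta)/f(\theta)$.
\item[(ii)] $\theta=h(\int u_1\,dF,\ldots,\int u_d\,dF)$, with $h$ differentiable and each $u_l\in\mathcal U$. Here $u=\sum_l(\partial_lh)u_l$. For the Theil index, $u(y)=\{y\log y-(\theta+\log\mu+1)y\}/\mu$.
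\item[(iii)] $\theta$ is the Gini index, and $\E Y^p<\infty$ for some $p>2$. Here $u(y)=(\E|y-Y|-\theta y)/\mu$.
\end{itemize}
\end{corollary}

\subsection{Semiparametric inference of inequality measures}

To estimate the variance \eqref{cov}, replace $(a,\zeta,F)$ by their estimates. Replace conditional expectations given $Y=y$ by expectations under the fitted distribution of $(X,D)$ in the bracket containing $y$, and replace expectations over respondents by sample averages. The estimated conditional expectations converge uniformly in $y$, by Step 2 in the proof of Theorem~\ref{thm3}. For a quantile, $f(\theta)$ is consistently estimated by a difference quotient of $\hat F$ at $\hat\theta$ with step $N^{-1/4}$. The resulting $\hat\sigma^2$ is consistent, provided in case (ii) that $h$ is continuously differentiable. Hence $\hat\theta\pm z_{1-\alpha/2}\hat\sigma N^{-1/2}$ has asymptotic coverage $1-\alpha$ whenever the variance is positive.

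Theorem~\ref{thm3} also yields a test of stable resistance: reject if the range of some $\hat\Gamma_j$ exceeds $e_N\log N$. At each structure satisfying C1--C3, the probability of a wrong decision tends to zero.

\section{Expectation-maximization algorithm}\label{sec3}

The algorithm of Wang et al.\ (2026a) adapts to \eqref{lik}. The \emph{E-step} shares the nonrespondents of each region among its respondents. At the current parameter value, respondent $i$ receives
\[
w_i=N_{X_i}\,\frac{p_i\,s_m(Y_i,X_i)}{\sum_{l\le n:\,X_l=X_i}p_l\,s_m(Y_l,X_l)} .
\]
The \emph{M-step} sets $p_i=(1+w_i)/N$ and maximizes
\[
\sum_{i=1}^n\big\{\log\rho_{D_i}(Y_i,X_i)+w_i\log s_m(Y_i,X_i)\big\}
\]
subject to $(a,\zeta_k)\in\Theta_0$. This objective is the log-likelihood of a weighted logistic regression on the factors bracket, region and call, with all their two-way interactions. Respondent $i$ contributes $D_i-1$ failures and one success with weight one, and $m$ failures with weight $w_i$.

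As for any EM algorithm, $\ell$ never decreases (Dempster et al., 1977). Theorem~\ref{thm3} concerns the global maximizer, so several starting values should be used.

\section{Examples}\label{sec4}

In all three examples $m=3$ and $\mathcal Y$ is compact.

\paragraph{Example 1: call-specific slopes.}
Let $K=3$ and $\logit\pi_j=A_j(x)+\beta_j\log y$, without the normalization used above. Define vectors $v=(e^{A_3(x)-A_2(x)})_x$ and $v'=(e^{A_3(x)})_x$. Suppose that the three values $A_2(x)$ are distinct, $\det(\one,v,v')\ne0$, $\beta_2\ne0$, and $\beta_3/\beta_2\notin\{-1,0,1,2\}$. Appendix~\ref{pf2} checks that Theorem~\ref{thm2} applies. Every population is therefore identified, even if the analyst does not know that the effects are linear in $\log y$.

\paragraph{Example 2: bias that stableness conceals.}
Let $K=3$ and
\[
1+o_2(y,x)=\psi(y)b_x,\qquad o_1=\pi_2,\qquad o_3=o_2,
\]
where $\psi$ is continuous, $\psi b_x>1$, and the $b_x$ are not all equal. This mechanism satisfies \eqref{model}. It is regular because $\omega_1=1/(\psi b_x)$.

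Here $r_1=r_2$, so first-call and second-call respondents have the same income distribution in each region. An analysis assuming stableness over these two calls concludes that nonresponse is ignorable given region. In fact $1-s_3$ increases from $0$ to $1$ as $o_2$ runs from $0$ to $\infty$, so response can depend strongly on income. By Theorem~\ref{thm1}, model \eqref{model} recovers almost every population.

\paragraph{Example 3: exceptional populations.}
Let $K\ge2$, $\mathcal Y=[1/2,K+1]$, $o_1=o_2=1$ and $o_3=1/(2\omega)$, where $\omega(y,x)=(x/y)^{1/(K+1)}>1/2$. This mechanism is regular, with $\omega_1=\omega$ and $(t_1,t_2)=(2,4)$. The choice
\[
\delta=\frac{1-\omega}{4\omega-2}
\]
gives $1+\delta t_1>0$ and $P_1=P_2=\tilde\omega_1=1/\omega$. It therefore defines a second regular mechanism with the same $r$. Since $\delta(\cdot,x)$ changes sign at $y=x$, some populations satisfy \eqref{calib}, and these are not identified.

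\section{Concluding remarks}\label{sec5}

Callback data can identify the income distribution without stable resistance. Three calls and a frame variable with three values are enough, and inequality measures can then be estimated efficiently at the parametric rate. If \eqref{model} is credible only for the first three calls, one can set $m=3$ and treat later respondents as nonrespondents.

The results have limits. The logit scale is retained from earlier work, and the absence of a three-way interaction remains an assumption, although \eqref{det} shows that it can be refuted. The method of Miao et al.\ (2025) needs only two calls and allows continuous covariates, so it applies to some surveys where ours does not. Our estimation theory requires response probabilities bounded away from zero and one, and overlap of the regional income distributions. The variance may be large when the regions respond similarly, and we have not studied finite-sample behavior. Other links, and inference that is uniform under weak relevance, remain open.

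\appendix

\section{Form of $\varphi_u$ and regularity conditions}\label{appA}

All quantities are evaluated at the true parameters. Let $\E_y$ denote expectation given $Y=y$ and $R=1$. Let $\iota_x$ be the $x$th unit vector in $\mathbb R^K$, and let $\one$ be a vector of ones. For a respondent, put $S=\partial_\zeta\log r_D$ and $T=\partial_a\log r_D$. Define
\begin{gather*}
\Sigma(y)=\E_y(SS^\top),\qquad \Pi(y)=\E_y(TS^\top)\Sigma^{-1},\qquad T_\perp=T-\Pi S,\\
L(y)=\E_y(\partial_\zeta\kappa\;\iota_X^\top),\qquad H(y)=\E_y(\partial_a\kappa\;\iota_X^\top)-\Pi L,\\
M(y)=\E_y\{\kappa(1+\kappa)\iota_X\iota_X^\top\}+L^\top\Sigma^{-1}L,\\
C=\{R(1+\kappa)-1\}\iota_X+RL^\top\Sigma^{-1}S .
\end{gather*}
For a regular mechanism, $\Sigma(y)$ is uniformly positive definite by Lemma~\ref{lem3} below. Put $\bar H=\E\{RH(Y)\}$ and $\bar M=\E\{RM(Y)\}$, and let
\begin{gather*}
\mathcal I=\E(RT_\perp T_\perp^\top)+\bar H\bar M^{-1}\bar H^\top,\\
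c_u=\E\{Ru(Y)M(Y)\}\one,\qquad d_u=\E\{Ru(Y)H(Y)\}\one,\qquad b_u=\mathcal I^{-1}(d_u-\bar H\bar M^{-1}c_u).
\end{gather*}
The variable $Z_u=u(Y)(1+\one^\top C)$ vanishes for nonrespondents, so it is observable. The influence function is
\begin{equation}\label{eif}
\varphi_u=Z_u-\E u(Y)-c_u^\top\bar M^{-1}C+b_u^\top(RT_\perp-\bar H\bar M^{-1}C).
\end{equation}

Both $S$ and $T$ have mean zero given $(Y,X,R=1)$, and $\E_y(T_\perp S^\top)=0$. It follows that $\E(C\mid Y,X)=0$, that $\E(CC^\top\mid Y)=\E\{RM(Y)\mid Y\}$, and that $\E(Z_uC)=c_u$. Also, $RT_\perp$ is orthogonal to $C$ and to $Z_u$. Hence
\begin{equation}\label{cov}
\E(\varphi_u\varphi_v)=\operatorname{cov}\{u(Y),v(Y)\}+\E(Ruv\,\one^\top M\one)-c_u^\top\bar M^{-1}c_v+b_u^\top\mathcal Ib_v .
\end{equation}

The conditions are as follows.
\begin{itemize}
\item[C1.] The mechanism is regular, and the closure of $\{(a,\zeta(y)):y\in\mathcal Y\}$ lies in the interior of $\Theta_0$.
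\item[C2.] For some $\nu\in(1/2,1]$, the functions $\zeta(y)$ and $\Pr(X=x\mid Y=y)$ are $\nu$-H\"older functions of the rank $F(y)$. The number of brackets satisfies $J\asymp N^\gamma$, where $1/(2\nu+1)\le\gamma<1/2$.
\item[C3.] The structure is identified and $\mathcal I$ is nonsingular.
\end{itemize}
By Theorems~\ref{thm1} and~\ref{thm2} and Lemma~\ref{lem2}, C3 holds for almost every population when $(m-2)(K-1)\ge2$, and for every population under the hypotheses of Theorem~\ref{thm2}. For Lipschitz functions, C2 allows $J\asymp N^{1/3}$.

\section{Proofs}

We write $\lesssim$ for inequality up to a constant. Products of vectors are taken entrywise in Lemma~\ref{lem4}. The exterior product $\wedge$ vanishes exactly when its factors are linearly dependent.

\subsection{Proof of Lemma~\ref{lem1}}

Equality of $r$ means that $\tilde\rho_j=\rho_j/(1+\delta)$ for all $j\le m$, where
\[
1+\delta=\frac{1-s_m}{1-\tilde s_m}=\frac{1+\tilde\kappa}{1+\kappa}.
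\]
Equivalently, $(1+\delta)\tilde s_j=s_j+\delta$ for all $j$. These are valid probabilities exactly when $\delta>-s_m$, and then $\tilde o_j=\rho_j/(s_j+\delta)=o_j/(1+\delta t_j)$. Next,
\[
1-\frac1{P_j}=\frac{\delta(t_{j+1}-t_j)}{1+\delta t_{j+1}},\qquad
P_{j+1}-1=\frac{\delta(t_{j+2}-t_{j+1})}{1+\delta t_{j+1}},
\]
\[
\tilde t_{j+1}-\tilde t_j=\frac{(1+\delta)(t_{j+1}-t_j)}{(1+\delta t_j)(1+\delta t_{j+1})}.
\]
Since $t_j$ is strictly increasing in $j$, these identities and \eqref{omega} give \eqref{key}.

By \eqref{reweight}, equality of the $G_x$ means that $d\tilde F_x=(1+\delta)dF_x$. Equality of $\Pr(X=x)$ is then \eqref{calib}. Finally, \eqref{model} holds exactly when each $o_{j+1}/o_j$ is a function of $y$ times a function of $x$, and $P_j=(o_{j+1}/o_j)/(\tilde o_{j+1}/\tilde o_j)$. \qed

\medskip
The last identity shows that, for fixed $a$, the array $\lambda=(\lambda_j(x))$ is a diffeomorphic function of $\tilde a$.

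We also need an infinitesimal version of the lemma. We have $o_j=r_j/(\kappa+\sum_{l>j}r_l)$, and the denominator equals $(1+\kappa)s_j$. Let a dot denote a derivative in a direction along which $r$ is stationary. Then
\begin{equation}\label{inf}
\dot o_j/o_j=-\dot\delta\,t_j,\qquad\text{where}\quad\dot\delta=\dot\kappa/(1+\kappa).
\end{equation}

\subsection{Two auxiliary lemmas}

The first lemma shows that a competing mechanism is determined by its finite-dimensional part.

\begin{lemma}\label{lem3}
On $\Theta$, for each fixed $a$, the map $\zeta\mapsto r(a,\zeta)$ is injective and has injective derivative. On each compact subset of $\Theta$,
\begin{equation}\label{lip}
|\zeta-\zeta'|\lesssim|r(a,\zeta)-r(a',\zeta')|+|a-a'| .
\end{equation}
\end{lemma}

\begin{proof}
We use the lemma only when $m\ge3$ and $K\ge2$, and assume this throughout. If two points have the same $a$ and the same $r$, then $\lambda\equiv1$. By \eqref{key},
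\[
1/g_j-1+\omega_j(x)(g_{j+1}-1)=0\quad\text{for all }x.
\]
Choose $j$ such that $\omega_j$ is nonconstant. Then $g_j=g_{j+1}=1$, so $\delta=0$ and the points coincide.

Suppose next that $r$ is stationary in a direction $\dot\zeta$. By \eqref{inf},
\[
\dot\delta(x)\{t_{j+1}(x)-t_j(x)\}=\dot\Gamma_j-\dot\Gamma_{j+1}
\]
does not depend on $x$. If some $\dot\delta(x)$ were nonzero, all would be, and by \eqref{omega} the vector $\omega$ would be the same in all regions. Hence $\dot\delta=0$, and so $\dot\zeta=0$.

If \eqref{lip} failed, there would be convergent sequences of pairs along which the ratio of the right side to the left side tends to zero. The two limits have the same $a$ and $r$, so they coincide. A limit point of $(\zeta-\zeta')/|\zeta-\zeta'|$ is then a null vector of $\partial_\zeta r$, which is impossible.
\end{proof}

The second lemma is where the threshold enters. Fix a regular mechanism. For $y\in\mathcal Y$ and $\delta\in\prod_x(-s_m(y,x),\infty)\subset\mathbb R^K$, define $\Lambda_y(\delta)=(P_j(x)/P_j(1))_{j,x}$, where $P_j$ is computed from $t(y,\cdot)$ and $\delta$.

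\begin{lemma}\label{lem4}
Suppose that $(m-2)(K-1)\ge2$ and that the array $\omega(y,\cdot)$ is not constant in $y$. Then there are $y_0,y_1\in\mathcal Y$ such that
\[
\mathcal Z=\{\delta:\ \Lambda_{y_0}(\delta)=\Lambda_{y_1}(\delta')\text{ for some }\delta'\}
\]
has Lebesgue measure zero in $\mathbb R^K$.
\end{lemma}

\begin{proof}
\emph{Case $m=3$, $K\ge3$.} Choose $y_0,y_1$ such that the vectors $\omega=\omega_1(y_0,\cdot)$ and $\omega'=\omega_1(y_1,\cdot)$ differ. Let $c=(P_2(x))_x$ at $y_0$, which is a diffeomorphic function of $\delta$. By \eqref{key}, $(1/P_1(x))_x=\one+\omega-\omega c$.

If $\delta\in\mathcal Z$, each vector $P_j$ at $y_1$ is a multiple of the corresponding vector at $y_0$. Equation \eqref{key} at $y_1$ then gives
\[
(\one+\omega-\omega c)\wedge(\omega'c)\wedge(\one+\omega')=0 .
\]
If $\mathcal Z$ is not null, this polynomial in $c$ vanishes identically. Since $K\ge3$, its linear part gives $\one+\omega'=\beta(\one+\omega)$ for a scalar $\beta$. Its quadratic part, evaluated at $c=\iota_x+\iota_z$, gives $\omega_x\omega'_z=\omega_z\omega'_x$ for all regions $x\ne z$. Thus $\omega'=\beta'\omega$ for a scalar $\beta'$, and $(\beta'-\beta)\omega=(\beta-1)\one$. As $\omega$ is nonconstant, $\beta=\beta'=1$. This contradicts $\omega\ne\omega'$.

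\emph{Case $m\ge4$, $K\ge2$.} Fix $y_1$, and let $y_0$ be any income for which $\mathcal Z$ is not null. We show that for each region $x$, the vector $\omega(y_0,x)$ has at most two possible values.

Choose a region $z$ with $\omega(y_1,z)\ne\omega(y_1,x)$. Define $u=t(y_1,z)$, $v=t(y_1,x)$ and $t=t(y_0,x)$ in $\mathbb R^m$. By \eqref{omega}, the vectors $\one,u,v$ are linearly independent; let $\mathcal E$ be their span. For $\delta\in\mathcal Z$, the vector
\[
q=\frac{\one+\delta(x)\,t}{\one+\delta(z)\,t(y_0,z)}
\quad\text{is proportional to}\quad
\frac{\one+\delta'(x)\,v}{\one+\delta'(z)\,u},
\]
because the ratios of consecutive entries agree. Hence $q\wedge(qu)\wedge\one\wedge v=0$.

This rational identity holds on a set that is not null, so it holds for all $\delta$. Setting $\delta(z)=0$ and comparing powers of $\delta(x)$ gives
\[
t\wedge u\wedge\one\wedge v=0,\qquad t\wedge(tu)\wedge\one\wedge v=0 .
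\]
The first equation says that $t=\beta u+\beta'v+\beta''\one$. If $\beta\ne0$, the second says that $tu\in\mathcal E$, that is, $\beta u^2+\beta'uv\in\mathcal E$.

The vectors $u^2$ and $uv$ cannot both lie in $\mathcal E$. Otherwise $\mathcal E$ would be invariant under multiplication by $u$ and would contain $\one,u,u^2,u^3$. These are independent, because $u$ has $m\ge4$ distinct entries. So either $\beta=0$, or the ratio $\beta'/\beta$ takes a single value determined by $y_1$. Since \eqref{omega} is invariant under affine maps of $t$, there are at most two possible values of $\omega(y_0,x)$.

A nonconstant continuous function on an interval takes infinitely many values. We can therefore choose $y_0$ so that $\omega(y_0,\cdot)$ avoids these at most $2^K$ arrays.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\emph{Part (i).} Fix $(F_x^0)$ and $\varepsilon$. Let $\Theta_1\subset\Theta_2\subset\cdots$ be compact subsets of $\Theta$ whose interiors cover $\Theta$. Call a mechanism a \emph{candidate} if, almost everywhere, it takes values in one $\Theta_i$ and has the true $r$. The set of candidates does not depend on $V$, and each has a bounded $\delta$. By Lemma~\ref{lem1}, we must show that almost surely no candidate with $\delta\ne0$ satisfies \eqref{calib} for $(F_x^V)$.

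Suppose first that some $g_j$ is constant. By \eqref{key} and \eqref{factor}, $\delta(\cdot,x)$ then has constant sign in each region, and \eqref{calib} forces $\delta=0$. This is the monotonicity argument of Miao et al.\ (2025). It disposes of two cases.
\begin{itemize}
\item If $\delta(\cdot,x)=0$ for some $x$, then $g_j=1/\lambda_j(x)$ is constant.
\item Suppose that $\omega(y,\cdot)$ does not depend on $y$. Then $(1/g_j,g_{j+1})$ solves the linear system \eqref{key}, whose rows $(1/\lambda_j(x),\,\omega_j(x)\lambda_{j+1}(x))$ and right sides are free of $y$. The ratio of the two entries in row $x$ is proportional to $\tilde\omega_j(y,x)$, which is nonconstant in $x$ for some $j$. For that $j$ the system has rank two, so $g_j$ is constant.
\end{itemize}

We may thus assume that Lemma~\ref{lem4} applies, and consider only candidates with $\delta(\cdot,x)\ne0$ for every $x$. Polynomials in $F^0(y)$ are dense in $L^2(F_x^0)$. So each such candidate, for some integer $i$, takes values in $\Theta_i$ and satisfies
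\begin{equation}\label{moment}
\max_l\,2^{-l}\Big|\int\delta(y,x)F^0(y)^l\,dF_x^0(y)\Big|\ge1/i\quad\text{for every }x .
\end{equation}
Fix $i$, and let $\mathcal A$ be the set of vectors $\tilde a$ of these candidates. By \eqref{lip}, $\tilde a$ determines the candidate, and $\tilde a\mapsto\delta$ is Lipschitz from $\mathcal A$ to $L^\infty$.

For $\tilde a\in\mathcal A$, consider the set of $y$ such that $r(\tilde a,\tilde\zeta)=r(a,\zeta(y))$ for some $(\tilde a,\tilde\zeta)\in\Theta_i$. It is closed and has probability one, so it is all of $\mathcal Y$. Applying this at $y_0$ and $y_1$ shows that $\lambda\in\Lambda_{y_0}(\mathcal Z)$. Hence $\mathcal A$ lies in a smooth image of a null subset of $\mathbb R^K$, and its $K$-dimensional Hausdorff measure is zero.

We finish with a covering argument of the type used by Sauer et al.\ (1991). Cover $\mathcal A$ by countably many balls centered in $\mathcal A$, with radii $\tau_k$ such that $\sum_k\tau_k^K$ is arbitrarily small. If a candidate in the $k$th ball satisfies \eqref{calib}, then the function $\delta$ belonging to the center satisfies
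\[
\Big|\int\delta(y,x)\Big\{1+\sum_l2^{-l}V_{lx}F^0(y)^l\Big\}dF_x^0(y)\Big|\lesssim\tau_k,\qquad x=1,\ldots,K .
\]
These $K$ events are independent. Conditioning on all $V_{lx}$ except one that attains the maximum in \eqref{moment} shows that each has probability $\lesssim\tau_k$. The outer probability that some candidate in $\mathcal A$ satisfies \eqref{calib} is therefore $\lesssim\sum_k\tau_k^K$, and hence zero. A union over $i$ proves (i).

\medskip
\emph{Part (ii).} Here $m=3$ and $K=2$. Take the mechanism of Example 3, and write $\lambda=(\lambda_1,\lambda_2)$ for $(\lambda_1(2),\lambda_2(2))$. The competitor in that example has $\lambda^*=(c,c)$, where $c=2^{-1/3}$.

Equations \eqref{key} for $x=1,2$ form a linear system in $(1/g_1,g_2)$. At $\lambda^*$ its determinant is $\omega(y,1)(1-1/c)\ne0$. Every $\lambda$ near $\lambda^*$ therefore gives a regular mechanism with the true $r$, and its $\delta_\lambda(y,x)$ is smooth in $(\lambda,y)$.

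By Cramer's rule, $\delta_\lambda(1,1)$ and $\delta_\lambda(2,2)$ are nonvanishing smooth multiples of
\[
1/\lambda_1-1+(\lambda_2-1)/c\qquad\text{and}\qquad\lambda_1-1+c(1/\lambda_2-1),
\]
respectively. Both expressions vanish at $\lambda^*$, where their Jacobian determinant is $c^{-3}-c^{-1}\ne0$.

Now suppose that, for $x=1,2$, the law of $Y$ given $X=x$ is weakly close to the point mass at $y=x$. This defines a nonempty open set of populations. On it, the map $\lambda\mapsto(\E\{\delta_\lambda(Y,x)\mid X=x\})_x$ is $C^1$-close to $\lambda\mapsto(\delta_\lambda(x,x))_x$. It therefore has a zero near $\lambda^*$, at which \eqref{calib} holds. Near $y=1/2$ we have $\delta_\lambda<0$ in both regions, so $\tilde F\ne F$.

\medskip
\emph{Part (iii).} If $K=1$, condition \eqref{factor} is empty, and we take $\delta=\tau\{F(y)-1/2\}$ with $\tau>0$ small.

If $m=2$, take $P_1=\{1+\tau F(y)\}\lambda(x)$ with $\lambda(x)\in[1/(1+\tau),1]$; that is, $\delta=(P_1-1)/(t_2-P_1t_1)$. For small $\tau$ this defines a regular mechanism. The integral in \eqref{calib} is negative at the lower endpoint for $\lambda(x)$ and positive at the upper one, so it vanishes in between. With this choice, $\delta>0$ in all regions when $F(y)$ is near one. Hence $\tilde F\ne F$. \qed

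\subsection{Proof of Theorem~\ref{thm2} and verification of Example 1}\label{pf2}

Any structure in the model with the given observed distribution satisfies \eqref{linear} and \eqref{det}, with the same $U$ and $W$. By \eqref{rank}, equation \eqref{det} determines the six products $b_xc_{x'}$, $x\ne x'$, up to a common factor. Their ratios give $b_x$ and $c_x$ for $x\le3$.

The columns $(b_xU)_x$ and $(c_x)_x$ of \eqref{linear} have entrywise ratio proportional to $1/\omega_1$, so they are independent. This determines $\psi_1$, $\psi_2$ and $o_2=\psi_1b_xU-1$. Since $r_2/o_2=\kappa+1-r_1-r_2$, formula \eqref{closed} follows from \eqref{reweight}.

Thus any competitor has $\delta=0$ in three regions, which makes $g_1$ constant. In each other region, $\delta$ then has constant sign, and it vanishes by \eqref{calib}.

For the last claim, put $z_x=1/\omega_1(y,x)=(1+o_2)o_3/o_2$. Then $U=(o_1/o_3)z_x$ and $W=(o_2/o_3)(1+z_x)$. Up to positive constants and a common positive function of $y$, the functions in \eqref{rank} are therefore $z_x(1+z_{x''})$.

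The polynomial $\sum_{x\ne x''}k_{xx''}z_x(1+z_{x''})$ vanishes identically exactly when the matrix $k$ is antisymmetric with zero row sums. Such matrices form a line, so the six polynomials span a space of dimension five. Condition \eqref{rank} holds if and only if their value vectors at some five incomes are independent. This is an open condition. It is also dense, because a small change in $B(y,x)$ moves $z_x$ freely and leaves the other coordinates unchanged. \qed

\medskip
In Example 1, $z=y^{\beta_3-\beta_2}v+y^{\beta_3}v'$. This curve lies in the plane $l^\top z=0$, where $l=v\times v'$. The assumptions say that every $l_x\ne0$ and that $l^\top\one\ne0$. In particular, $z$ is never constant across regions.

The five monomials of degree one or two in $(y^{\beta_3-\beta_2},y^{\beta_3})$ are distinct powers of $y$. So a polynomial of the above form that vanishes on the curve vanishes on the plane, and it is divisible by $l^\top z$. Having no squared terms, it is a constant multiple of $l^\top z$. Then $k$ is antisymmetric, so the linear coefficients sum to zero and the multiple is zero. This proves \eqref{rank}.

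\subsection{Proof of Lemma~\ref{lem2}}

We have $\mathcal I\dot a=0$ if and only if $\dot a^\top T_\perp=0$ almost surely and $\bar H^\top\dot a=0$. The first condition says that, for almost every $y$, $r$ is stationary in some direction $(\dot a,\dot\zeta(y))$. By Lemma~\ref{lem3} this direction is unique, and it has $\dot\zeta=-\Pi^\top\dot a$.

Such $\dot a$ form a subspace $\mathcal N$. On $\mathcal N$, the bounded function $\dot\delta(y,x)$ of \eqref{inf} is linear in $\dot a$. Neither $\mathcal N$ nor $\dot\delta$ is changed by the perturbation \eqref{perturb}. Moreover,
\[
(\bar H^\top\dot a)_x=\int\dot\kappa\,dG_x=\int\dot\delta(y,x)\,dF_x(y).
\]
If $\dot\delta(y,\cdot)=0$, then all the odds are stationary by \eqref{inf}, so $\dot a=0$. Hence, for almost every $y$, the $K$ linear forms $\dot\delta(y,x)$ span the dual space $\mathcal N^*$. We must show that their integrals do too.

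Let $\mathcal E_x$ be the smallest subspace of $\mathcal N^*$ that contains $\dot\delta(y,x)$ for almost every $y$. By density of polynomials, it is spanned by finitely many of the vectors $\int\dot\delta\,(F^0)^l\,dF_x^0$. Apart from the common normalizing constant, the vectors $\int\dot\delta\,dF_x^V$ are therefore independent and have densities on the spaces $\mathcal E_x$. The tuples in $\prod_x\mathcal E_x$ that fail to span $\mathcal N^*$ form an algebraic set. It is a proper subset by the previous paragraph, so it has probability zero.

Under the hypotheses of Theorem~\ref{thm2}, differentiate \eqref{det} along $\dot a\in\mathcal N$. By \eqref{rank}, the derivative of the vector $(b_xc_{x'})$ is proportional to that vector. So $\dot b_x=\dot c_x=0$ for $x\le3$, and then $\dot\psi_1=\dot\psi_2=0$ by \eqref{linear}. In every region, \eqref{inf} now gives $-\dot\delta(t_2-t_1)=\dot b_x/b_x$, so $\dot\delta(\cdot,x)$ has constant sign. If $\bar H^\top\dot a=0$, then $\dot\delta=0$ and $\dot a=0$. \qed

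\subsection{Proof of Theorem~\ref{thm3}}

Let $\av$ denote the average over the respondents in bracket $k$, and let $y_k$ be the smallest of their incomes. We use two facts repeatedly.

First, empirical distribution functions have uniform error $O_p(N^{-1/2})=o_p(1/J)$. So the brackets have $F$-probability $O_p(1/J)$, uniformly in $k$. By C2, the oscillation of $\zeta$ within a bracket is $O_p(J^{-\nu})=O_p(e_N)$. The same holds for $\E_y$ of any smooth function of $(a,\zeta(y),X,D)$.

Second, given all $(R_i,R_iY_i)$, the pairs $(X_i,D_i)$ of the respondents are independent. Let $h_i$ be conditionally centered functions of these pairs, bounded by $c$. Hoeffding's inequality and a union bound give
\begin{equation}\label{hoeff}
\max_k|\av h_i|=O_p(c\,e_N).
\end{equation}

\emph{Step 1: likelihood equations.} Define $\xi\in\mathbb R^K$ by
\[
1-\xi_x=\frac{N_x}{N\sum_{i\le n:\,X_i=x}\hat p_i\hat s_m(Y_i,x)} .
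\]
The Lagrange multiplier for $\sum_ip_i=1$ equals $N$, which gives
\begin{equation}\label{weights}
\hat w_i:=N\hat p_i=\frac{1+\hat\kappa_i}{1+\xi_{X_i}\hat\kappa_i},\qquad \PN\{(R\hat w-1)\iota_X\}=0 .
\end{equation}
If every $(\hat a,\hat\zeta_k)$ is interior to $\Theta_0$, differentiation of \eqref{lik} also gives
\begin{equation}\label{scores}
\av\Big(\hat S-\frac{\xi_X\,\partial_\zeta\hat\kappa}{1+\xi_X\hat\kappa}\Big)=0\ \text{ for all }k,\qquad
\PN R\Big(\hat T-\frac{\xi_X\,\partial_a\hat\kappa}{1+\xi_X\hat\kappa}\Big)=0 .
\end{equation}

\emph{Step 2: consistency.} Classify the respondents by bracket, region and call, and the nonrespondents by region. Let $Q_N$ be the empirical distribution on these cells. By \eqref{weights}, $\hat p_i$ is constant within each bracket and region. For all parameter values with this property, $\ell$ equals a constant minus $N\,\mathrm{KL}(Q_N,Q)$, where $Q$ is the implied distribution on the cells.

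Compare the maximizer with the value given by the true $a$, by $\zeta_k=\zeta(y_k)$, and by $p_i$ proportional to the corresponding $1+\kappa$. By \eqref{hoeff} and the oscillation bound, its cell probabilities are $1+O_p(e_N)$ times those of $Q_N$, uniformly over cells. Its divergence is thus $O_p(e_N^2)$, and so is that of the fitted distribution $\hat Q$.

The divergence dominates the squared Hellinger distance, and with probability tending to one every cell has $Q_N$-mass at least a constant times $1/J$. Since $Je_N^2\to0$, we obtain $\hat Q/Q_N\to1$ uniformly over cells. Hence, in probability,
\begin{equation}\label{limits}
\xi\to0,\qquad\sup_y|r(\hat a,\hat\zeta(y))-r(a,\zeta(y))|\to0,\qquad\int(\hat\kappa-\kappa)\,dG_x\to0 .
\end{equation}
The last limit follows from \eqref{weights}, because replacing the empirical version of $G_x$ by $G_x$ changes the integral of the step function $\hat\kappa$ by $O_p(JN^{-1/2})$.

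Take any deterministic sequence of mechanisms with values in $\Theta_0$ that has the last two limits in \eqref{limits}. Along a subsequence its vectors $a$ converge, and its functions $\zeta$ then converge uniformly by \eqref{lip}. The limit has the true $r$. It satisfies \eqref{calib}, since $\delta\,dF_x=(\tilde\kappa-\kappa)dG_x$. By C3 it is the true mechanism.

It follows that $\Delta_a=\hat a-a$ and $\Delta(y)=\hat\zeta(y)-\zeta(y)$ satisfy
\[
\eta_N:=e_N+|\Delta_a|+|\xi|+\sup_y|\Delta(y)|\to0
\]
in probability. By C1, equations \eqref{scores} hold with probability tending to one.

\emph{Step 3: expansion within brackets.} Let $h$ be a smooth matrix-valued function of $(a,\zeta(Y),X,D)$, and let $\bar h(y)=\E_yh$. Split $\Delta(Y_i)$ into $\hat\zeta_k-\zeta(y_k)$ and $\zeta(y_k)-\zeta(Y_i)$. The first part is constant in the bracket. The second is $O_p(e_N)$ and is fixed by the conditioning. Applying \eqref{hoeff} to $h-\bar h$ and to its product with the second part gives, uniformly in $k$,
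\begin{equation}\label{decouple}
\av(h\Delta)=\bar h(y_k)\av\Delta+O_p(\eta_N^2).
\end{equation}

Expand the first equation of \eqref{scores}, using $\E_y\partial_\zeta S=-\Sigma$ and $\E_y\partial_aS=-\Sigma\Pi^\top$. This yields
\[
\av\Delta=\Sigma(y_k)^{-1}\av S-\Pi(y_k)^\top\Delta_a-(\Sigma^{-1}L)(y_k)\,\xi+O_p(\eta_N^2).
\]
Since $\Delta$ varies by $O_p(e_N)$ within a bracket and $\eta_N\to0$, it follows that
\begin{equation}\label{eta}
\eta_N=O_p(e_N+|\Delta_a|+|\xi|).
\end{equation}
Substitute the expansion into \eqref{decouple}, and replace $y_k$ by $Y_i$ using \eqref{hoeff} again. We obtain
\begin{equation}\label{master}
\av(h\Delta)=\av\big\{\bar h\,(\Sigma^{-1}S-\Pi^\top\Delta_a-\Sigma^{-1}L\xi)\big\}+O_p(\eta_N^2).
\end{equation}

By \eqref{weights},
\[
\hat w-1-\kappa=\partial_\zeta\kappa^\top\Delta+\partial_a\kappa^\top\Delta_a-\xi_X\kappa(1+\kappa)+O_p(\eta_N^2).
\]
So \eqref{master} gives, uniformly in $k$,
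\begin{equation}\label{wexp}
\av\{(\hat w-1-\kappa)\iota_X\}=\av\big(L^\top\Sigma^{-1}S+H^\top\Delta_a-M\xi\big)+O_p(\eta_N^2).
\end{equation}

\emph{Step 4: the finite-dimensional parameters.} Insert \eqref{wexp} into the second equation of \eqref{weights}. Expand the second equation of \eqref{scores} by \eqref{master}, using $\E_y\partial_\zeta T=-\Pi\Sigma$ and $\E_y\partial_aT=-\E_y(TT^\top)$. The results are
\begin{align*}
\PN C+\bar H^\top\Delta_a-\bar M\xi&=O_p(\eta_N^2),\\
\PN(RT_\perp)-\E(RT_\perp T_\perp^\top)\Delta_a-\bar H\xi&=O_p(\eta_N^2).
\end{align*}
Both $\bar M$ and $\mathcal I$ are nonsingular, so $|\Delta_a|+|\xi|=O_p(N^{-1/2}+\eta_N^2)$. With \eqref{eta}, this gives $\eta_N=O_p(e_N)$, and hence $\eta_N^2=o_p(N^{-1/2})$. Up to $o_p(N^{-1/2})$, therefore,
\begin{equation}\label{solve}
\Delta_a=\mathcal I^{-1}\PN(RT_\perp-\bar H\bar M^{-1}C),\qquad\xi=\bar M^{-1}(\PN C+\bar H^\top\Delta_a).
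\end{equation}

\emph{Step 5: the expansion \eqref{expansion}.} By linearity we may take $u$ monotone. Let $\bar u$ equal $\av u$ on bracket $k$. Truncation at level $\tau=J^{1/p}$ gives
\[
\PN R|u-\bar u|\lesssim\tau/J+\tau^{1-p}\,\PN R|u|^p=O_p(J^{1/p-1}).
\]
In the same way, $\PN R(u-\bar u)^2=O_p(J^{2/p-1})=o_p(1)$. Since $p>2$, we have $e_NJ^{1/p-1}=o(N^{-1/2})$.

Now
\[
\int u\,d\hat F=\PN\{Ru(1+\kappa)\}+\PN\{Ru(\hat w-1-\kappa)\},
\]
and $\hat w-1-\kappa=O_p(e_N)$ uniformly. In the second term, replace $u$ by $\bar u$, apply \eqref{wexp}, and change $\bar u$ back to $u$. This gives
\[
\int u\,d\hat F=\PN Z_u+d_u^\top\Delta_a-c_u^\top\xi+\PN\{R(\bar u-u)\one^\top L^\top\Sigma^{-1}S\}+o_p(N^{-1/2}).
\]
The last average is conditionally centered, with conditional variance $o_p(1/N)$. Substituting \eqref{solve} proves \eqref{expansion}.

For $u=I(\cdot\le y)$, the function $u-\bar u$ vanishes outside one bracket, and at most $n+1$ such functions occur on the sample. Hence $\PN R|u-\bar u|\lesssim1/J$. By Hoeffding's inequality, the last average is $O_p[\{\log N/(NJ)\}^{1/2}]$ uniformly in $y$. The sample versions of $c_u$ and $d_u$ converge uniformly by the Glivenko--Cantelli theorem. So \eqref{expansion} is uniform in $y$.

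Each $\varphi_u$ is then an indicator times a fixed bounded function, plus a bounded linear combination of finitely many fixed bounded functions. This class is Donsker. It is $L^2$-continuous in $y$ because $F$ is continuous. The weak convergence follows.

\emph{Step 6: efficiency.} Parametrize the model by $(G_x,a,\zeta)$, subject to $\sum_x\int(1+\kappa)dG_x=1$. Consider a smooth path along which $\log dG_x$, $a$ and $\zeta$ have derivatives $g(y,x)$, $\dot a$ and $v(y)-\Pi^\top\dot a$. Its score $\sigma$ has mean zero. On respondents it equals
\begin{equation}\label{score}
g+v^\top S+\dot a^\top T_\perp .
\end{equation}
On the nonrespondents of region $x$ it is the constant
\[
\frac{\iota_x^\top\big[\E\{R(\kappa g\,\iota_X+L^\top v)\}+\bar H^\top\dot a\big]}{\Pr(R=0,X=x)} .
\]
Given \eqref{score}, these $K$ formulas are equivalent to $\E(\sigma C)=-\bar H^\top\dot a$. Bounded H\"older functions $g$ and $v$ are dense in $L^2$. So the tangent space contains every centered, square-integrable function of the observed data that has the form \eqref{score} on respondents and satisfies this equation. The function $\varphi_u$ has these properties with $\dot a=b_u$.

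Along the path, $\int u\,dF=\sum_x\int u(1+\kappa)dG_x$ has derivative $\E(Z_u\sigma)+d_u^\top\dot a$. On the other hand, \eqref{eif} gives
\[
\E(\varphi_u\sigma)=\E(Z_u\sigma)+c_u^\top\bar M^{-1}\bar H^\top\dot a+b_u^\top\mathcal I\dot a=\E(Z_u\sigma)+d_u^\top\dot a .
\]
Thus $\varphi_u$ is a gradient lying in the tangent space. It is therefore the efficient influence function (van der Vaart, 1998, Section 25.3). \qed

\subsection{Proof of Corollary~\ref{cor1}}

The map $u\mapsto\varphi_u$ is linear. It vanishes on constants, by \eqref{expansion}.

The quantile map is Hadamard differentiable at $F$, tangentially to functions $g$ continuous at $\theta$, with derivative $-g(\theta)/f(\theta)$ (van der Vaart, 1998, Lemma 21.3). Together with Theorem~\ref{thm3}, this gives (i). Part (ii) follows from the ordinary delta method.

For (iii), put $g(y)=\int_0^y\{2F(t)-1\}\,dt=\E|y-Y|-\mu$, which belongs to $\mathcal U$. Then
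\[
\int\hat F(1-\hat F)\,dy-\int F(1-F)\,dy=\int g\,d(\hat F-F)-\int(\hat F-F)^2\,dy .
\]
We have $1-F(N^{1/p})=o(1/N)$, so with probability tending to one no income exceeds $N^{1/p}$. On that event, the last integral is at most
\[
N^{1/p}\sup_y|\hat F-F|^2+\mu\{1-F(N^{1/p})\}=o_p(N^{-1/2}).
\]
The delta method for a ratio now applies. In each case the influence function is the gradient $\varphi_u$, which lies in the tangent space, so $\hat\theta$ is efficient. \qed

\section*{References}
\begin{description}\small
\item Alho, J. M. (1990). Adjusting for nonresponse bias using logistic regression. \emph{Biometrika} 77, 617--624.
\item Chen, B., Li, P. and Qin, J. (2018). Generalization of Heckman selection model to nonignorable nonresponse using call-back information. \emph{Statistica Sinica} 28, 1761--1785.
\item Dempster, A. P., Laird, N. M. and Rubin, D. B. (1977). Maximum likelihood from incomplete data via the EM algorithm. \emph{Journal of the Royal Statistical Society B} 39, 1--38.
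\item Fienberg, S. E. (1972). The multiple recapture census for closed populations and incomplete $2^k$ contingency tables. \emph{Biometrika} 59, 591--603.
\item Guan, Z., Leung, D. H. Y. and Qin, J. (2018). Semiparametric maximum likelihood inference for nonignorable nonresponse with callbacks. \emph{Scandinavian Journal of Statistics} 45, 962--984.
\item Hunt, B. R., Sauer, T. and Yorke, J. A. (1992). Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bulletin of the American Mathematical Society} 27, 217--238.
\item Kim, J. K. and Im, J. (2014). Propensity score adjustment with several follow-ups. \emph{Biometrika} 101, 439--448.
\item Korinek, A., Mistiaen, J. A. and Ravallion, M. (2007). An econometric method of correcting for unit nonresponse bias in surveys. \emph{Journal of Econometrics} 136, 213--235.
\item Li, X., Ying, N., Li, K. Q., Shi, X. and Miao, W. (2025). Correcting nonignorable nonresponse bias in turnout estimation using callback data. arXiv:2504.14169.
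\item Lin, I.-F. and Schaeffer, N. C. (1995). Using survey participants to estimate the impact of nonparticipation. \emph{Public Opinion Quarterly} 59, 236--258.
\item Longuet-Higgins, H. C. (1981). A computer algorithm for reconstructing a scene from two projections. \emph{Nature} 293, 133--135.
\item Miao, W., Li, X., Zhang, P. and Sun, B. (2025). A stableness of resistance model for nonresponse adjustment with callback data. \emph{Journal of the Royal Statistical Society B} 87; arXiv:2112.02822.
\item Qin, J. and Follmann, D. A. (2014). Semiparametric maximum likelihood inference by using failed contact attempts to adjust for nonignorable nonresponse. \emph{Biometrika} 101, 985--991.
\item Sauer, T., Yorke, J. A. and Casdagli, M. (1991). Embedology. \emph{Journal of Statistical Physics} 65, 579--616.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
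\item Wang, X., Wang, C., Yu, T. and Li, P. (2026a). Semiparametric inference for inequality measures under nonignorable nonresponse using callback data. arXiv:2601.10501.
\item Wang, X., Yu, T., Wang, C. and Li, P. (2026b). A semiparametric two-sample homogeneity test with nonignorable nonresponse using callback data. arXiv:2604.21735.
\end{description}

\end{document}
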